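\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ar}{\mathfrak{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\rd}{\operatorname{rd}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Mutual primitive roots and $p$-adic quotient sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For odd primes $p \neq q$, the quotient set of $\{p^j : j\geq 0\}\cup\{q^j : j \geq 0\}$ is dense in $\Q_p$ exactly when $q$ is a primitive root modulo $p^2$. Garcia, Hong, Luca, Pinsker, Sanna, Schechter, and Starr found infinitely many pairs for which it is dense in $\Q_p$ but not in $\Q_q$, and asked whether it is dense in both infinitely often. We count the pairs $p\leq x$, $q\leq y$ of each of the four possible types asymptotically. The error term saves a power of $\min\{x,y\}$, and no relation between $x$ and $y$ is imposed. Moreover, all but $O(y^{\varepsilon})$ primes $q\leq y$ belong to infinitely many pairs for which the quotient set is dense in both fields.
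\end{abstract}

\maketitle

\section{Introduction}

The \emph{quotient set} of $A\subseteq\N$ is $R(A)=\{a/a' : a,a'\in A\}$. Its denseness in the field $\Q_p$ of $p$-adic numbers was first considered for the Fibonacci numbers \cite{GL}. A general study was begun by Garcia, Hong, Luca, Pinsker, Sanna, Schechter, and Starr \cite{GHL}, whose questions about sums of powers and quadratic forms were answered in \cite{MMS,DGR}. This paper concerns the sets
\[
A_{p,q}=\{p^j : j\geq 0\}\cup\{q^j : j\geq 0\},
\]
in which $p$ and $q$ are distinct odd primes. Write $a\prec m$ if $a$ is a primitive root modulo $m$. By \cite[Thm.~6.1]{GHL}, $R(A_{p,q})$ is dense in $\Q_p$ if and only if $q\prec p^2$.

According to \cite[Thm.~6.3]{GHL}, infinitely many pairs satisfy $q\prec p^2$ and $p\not\prec q$. The proof gives $\gg x^{2/5}/(\log x)^2$ such pairs with $p,q\leq x$, and a closing remark indicates how to reach $x^{1/2}/(\log x)^{O(1)}$. Whether infinitely many pairs satisfy $q\prec p^2$ and $p\prec q^2$ is left open in \cite[Prob.~6.6]{GHL}. The infinitude of pairs with the weaker property $q\prec p$ and $p\prec q$ is recorded in \cite{CK}.

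We show that the pairs of \cite[Thm.~6.3]{GHL} make up a proportion $0.1641\ldots$ of all pairs of primes, and those of \cite[Prob.~6.6]{GHL} a proportion $0.2097\ldots$. These proportions hold in the box $p\leq x$, $q\leq y$ as soon as both sides tend to infinity, however unequal they are.

The difficulty lies in thin boxes, where $q$ behaves like a fixed base. The condition $q\prec p$ is then the subject of Artin's conjecture, proved by Hooley under the Riemann hypothesis for Kummer fields \cite{Hooley}. On average over $q$, the recently established zero-free half-plane for Dedekind zeta functions \cite{Liu} is an adequate substitute. To pass from $q\prec p$ to $q\prec p^2$, one must also know that $p$ is rarely a Wieferich prime to the base $q$. The methods of \cite{BFKS} need bases as large as a power of $\log p$. For the base $2$, Bachmann \cite{Bachmann}, adapting a determinant method of Matsusaka \cite{Matsusaka}, has just proved that there are infinitely many non-Wieferich primes, and their lower density is now known to exceed $1/3$ \cite{Ogarko}. We need a proportion that tends to $1$, and we obtain it for all but $O(y^\varepsilon)$ of the bases up to $y$.

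Section~\ref{S:Prelim} contains the results that we quote and two lemmas on number fields. Our theorems are stated in Section~\ref{S:Pairs}. Theorem~\ref{T:Main} is the asymptotic count of pairs, and Theorem~\ref{T:Single} treats individual primes $q$. The estimate for Wieferich primes is proved in Section~\ref{S:Wief}, and the two counting theorems in Section~\ref{S:Proof}. Section~\ref{S:Square} gives a second, classical proof of the asymptotic formula for $x=y$.

\section{Preliminaries}\label{S:Prelim}

The letters $p,q,\ell$ denote primes, $\nu_p$ is the $p$-adic valuation, and $\tau$ is the divisor function. Artin's constant is
\[
\Ar=\prod_{\ell}\Big(1-\frac{1}{\ell(\ell-1)}\Big)=\sum_{d\geq1}\frac{\mu(d)}{d\phi(d)}=0.37395\ldots.
\]

The next statement is contained in the main theorem of the preprint \cite{Liu}. That work builds on \cite{OpenAI} and on a result of Cureton and Thorner with $31/32$ in place of $7/8$. Any absolute constant less than $1$ would do for our purposes. Sections~\ref{S:Wief} and~\ref{S:Square} do not use it.

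\begin{lemma}[Liu]\label{L:Liu}
No Dedekind zeta function vanishes in $\operatorname{Re}s>7/8$.
\end{lemma}

For a number field $K$, let $\rd(K)=|\operatorname{disc}K|^{1/[K:\Q]}$, and let $\pi_K(x)$ be the number of primes $p\leq x$ that split completely in $K$.

\begin{lemma}\label{L:Split}
If $K/\Q$ is Galois and $x\geq2$, then
\[
\pi_K(x)=\frac{\pi(x)}{[K:\Q]}+O\big(x^{7/8}\log (x\rd(K))\big),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $n=[K:\Q]$. By Lemma~\ref{L:Liu} and the functional equation, the nontrivial zeros of $\zeta_K$ have real part in $[1/8,7/8]$. The number of them with ordinate in $[t,t+1]$ is $O(n\log((|t|+2)\rd(K)))$. The explicit formula \cite{LO}, truncated at height $x$, therefore gives
\[
\psi_K(x)=x+O\big(nx^{7/8}(\log x)\log(x\rd(K))\big).
\]
There are $O(n\sqrt x)$ prime ideal powers whose norm is composite and at most $x$. There are $O(\log \rd(K))$ ramified rational primes, since each divides the discriminant to a power at least $n/2$. Partial summation yields the claim with $\operatorname{li}(x)$ in place of $\pi(x)$, and the case $K=\Q$ lets us exchange the two.
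\end{proof}

Let $p\neq q$ be odd, and let $i_p(q)$ be the index in $(\Z/p\Z)^\times$ of the subgroup generated by $q$. For squarefree $d$, we have $d\mid i_p(q)$ if and only if $p$ splits completely in
\[
K_{q,d}=\Q(\zeta_d,q^{1/d}).
\]
For $e\mid q(q-1)$, let $L_{q,e}$ be the subfield of $\Q(\zeta_{q^2})$ of degree $e$. Then $\rd(L_{q,e})\leq q^2$, and $p$ splits completely in $L_{q,e}$ if and only if $p$ is an $e$th power modulo $q^2$. For $e\mid q-1$ this says that $e\mid i_q(p)$. For $e=q$ it says that $p^{q}\equiv p\pmod{q^2}$.

\begin{lemma}\label{L:Degree}
Let $q$ be an odd prime, $d$ squarefree, $e\mid q-1$, and $K=K_{q,d}L_{q,e}$. Then $\rd(K)\leq d^2q^2$ and $[K:\Q]\geq d\phi(d)/2$. If $q\nmid d$, then
\[
[K:\Q]=\begin{cases}
d\phi(d)e/2 & \text{if $q\equiv1\pmod 4$ and $d,e$ are both even},\\
d\phi(d)e & \text{otherwise}.
\end{cases}
\]
\end{lemma}

\begin{proof}
The fields $\Q(\zeta_d)$, $\Q(q^{1/d})$, $L_{q,e}$ have root discriminants at most $d$, $dq$, $q$, and the root discriminant of a compositum is at most the product.

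The field $B=\Q(\zeta_d)L_{q,e}$ is abelian, so it contains no $\ell$th root of $q$ for odd $\ell$. Hence $[K:B]=d$, unless $d$ is even and $\sqrt q\in B$, in which case $[K:B]=d/2$. Suppose that $q\nmid d$. Then $B$ has degree $\phi(d)e$, is unramified at $2$, and meets $\Q(\zeta_q)$ in $L_{q,e}$. Thus $\sqrt q\in B$ exactly when $q\equiv 1\pmod 4$ and $e$ is even.
\end{proof}

Section~\ref{S:Wief} uses four standard facts. All varieties are affine and complex.

\begin{lemma}\label{L:Facts}\hfill
\begin{enumerate}
\item \textup{(B\'ezout; see \cite{Heintz}.)} Let $V\subseteq\CC^n$ be irreducible of dimension $s$. If a polynomial $G$ is not identically zero on $V$, then the components of $V\cap\{G=0\}$ have dimension $s-1$ and total degree at most $\deg V\deg G$. Consequently, $|V\cap E^n|\leq (\deg V)|E|^s$ for every finite nonempty $E\subseteq\CC$.
\item \textup{(Ax \cite{Ax}.)} Let $g_1,\ldots,g_k$ be holomorphic germs at a point of $\CC^s$ that are linearly independent over $\Q$ modulo constants and whose Jacobian matrix has rank $s$. Then $\CC(g_1,\ldots,g_k,e^{g_1},\ldots,e^{g_k})$ has transcendence degree at least $k+s$ over $\CC$.
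\item \textup{(Generalized Wronskians; see \cite{BD}.)} If $g_1,\ldots,g_r$ are linearly independent complex power series in $s$ variables, then $\det(\partial^{\sigma_i}g_j)\neq0$ for some multi-indices $\sigma_1,\ldots,\sigma_r$ with $|\sigma_i|<r$.
\item \textup{(Waldschmidt \cite{Waldschmidt}, Skoda \cite{Skoda}.)} If a nonzero polynomial of degree $d$ vanishes to order at least $t\geq1$ at each point of a finite set in $\CC^s$, then some nonzero polynomial of degree at most $sd/t$ vanishes on that set.
\end{enumerate}
\end{lemma}

\section{Pairs of geometric progressions}\label{S:Pairs}

Each of the conditions $q\prec p^2$ and $p\prec q^2$ should hold with probability $\Ar$. They are not independent. By quadratic reciprocity, two primes are nonresidues of each other with probability $3/8$ rather than $1/4$. Our main result says that this factor of $3/2$ is the only correction.

\begin{theorem}\label{T:Main}
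There is an absolute constant $\eta>0$ such that, for all $x,y\geq3$, the number of pairs of primes $p\leq x$, $q\leq y$ of each type below is
\[
\big(\delta+O(\min\{x,y\}^{-\eta})\big)\,\pi(x)\pi(y).
\]
The implied constant is absolute, and $\delta$ is given by
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{cc|rl}
\multicolumn{2}{c|}{\text{type}} & \multicolumn{2}{c}{\delta}\\ \hline
q\prec p^2 & p\prec q^2 & \frac32\Ar^2 &=0.2097\ldots\\
q\prec p^2 & p\not\prec q^2 & \Ar-\frac32\Ar^2 &=0.1641\ldots\\
q\not\prec p^2 & p\prec q^2 & \Ar-\frac32\Ar^2 &=0.1641\ldots\\
q\not\prec p^2 & p\not\prec q^2 & 1-2\Ar+\frac32\Ar^2 &=0.4618\ldots
\end{array}
\]
The same holds if $p^2$ is replaced by $p$, or $q^2$ by $q$, or both.
\end{theorem}

The second row, with $q$ in place of $q^2$, counts the pairs of \cite[Thm.~6.3]{GHL}. The first row solves \cite[Prob.~6.6]{GHL}. For quotient sets, we obtain the following.

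\begin{corollary}
As $\min\{x,y\}\to\infty$, the proportions of pairs $p\leq x$, $q\leq y$ for which $R(A_{p,q})$ is dense in both, exactly one, and neither of $\Q_p$ and $\Q_q$ tend to $\frac32\Ar^2$, $2\Ar-3\Ar^2$, and $1-2\Ar+\frac32\Ar^2$, respectively.
\end{corollary}

In a thin box, the average over $q$ can be removed at the price of a very small exceptional set. For odd $q$, put
\[
\delta(q)=\kappa(q)\,\Ar\,\frac{\phi(q-1)}{q-1},\qquad
\kappa(q)=\begin{cases}2&\text{if } q\equiv1\pmod4,\\ 1&\text{if } q\equiv3\pmod4.\end{cases}
\]

\begin{theorem}\label{T:Single}
For each $\varepsilon>0$ there is an $\eta>0$ for which the following hold.
\begin{enumerate}
\item If $x\geq 3$ and $3\leq y\leq(\log x)^{100}$, then all but $O_\varepsilon(y^\varepsilon)$ primes $q\leq y$ satisfy
\[
\#\{p\leq x : q\prec p^2,\ p\prec q^2\}=\big(\delta(q)+O_\varepsilon(y^{-\eta})\big)\pi(x).
\]
\item For all but $O_\varepsilon(y^\varepsilon)$ primes $q\leq y$, the primes $p$ for which $R(A_{p,q})$ is dense in both $\Q_p$ and $\Q_q$ have positive upper relative density.
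\end{enumerate}
\end{theorem}

Say that $p$ is \emph{Wieferich to the base $a$} if $a^p\equiv a\pmod{p^2}$, and let $W(a;x)$ be the number of such primes $p\leq x$. If $q\prec p$, then $q\prec p^2$ unless $p$ is Wieferich to the base $q$. Both theorems above rest on the next estimate, in which $x$ may be arbitrarily large in terms of $y$.

\begin{theorem}\label{T:Wief}
For each $\varepsilon>0$ there is an $\eta>0$ such that, whenever $y\geq 2$ and $x\geq y^2$, all but $O_\varepsilon(y^\varepsilon)$ integers $a\in[1,y]$ satisfy $W(a;x)\leq y^{-\eta}\pi(x)$.
\end{theorem}

The proof exploits additive relations among many bases, so it gives no information about one prescribed base. For that reason we do not settle the following.

\begin{problem}
Is it true for every odd prime $q$ that infinitely many primes $p$ satisfy $q\prec p^2$ and $p\prec q^2$?
\end{problem}

\section{Proof of Theorem \ref{T:Wief}}\label{S:Wief}

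Fix $n\geq2$. Implied constants in this section depend only on $n$, unless otherwise indicated. Call a point $a\in\Z^n\cap[1,y]^n$ \emph{$T$-bad} if at least $\pi(x)/T$ primes $p\leq x$ are Wieferich to all of the bases $a_1,\ldots,a_n$ at once. A $T$-bad point is $T'$-bad for every $T'\geq T$. The following lemma confines the bad points with a given coordinate sum to varieties of dimension at most $n/2$.

\begin{lemma}\label{L:Descent}
There is a positive integer $C=C(n)$ with the following property. Let $y\geq2$, let $T\geq\max\{C,\log y\}$ be an integer, and let $x\geq\max\{y^2,T^C\}$. Let $V\subseteq\CC^n$ be an irreducible variety of dimension $s>n/2$ and degree at most $T$. If $S\subseteq V$ is a set of $T$-bad points with a common coordinate sum $c$, then some polynomial of degree at most $T^C$ vanishes on $S$ but not identically on $V$.
\end{lemma}

As in \cite{Matsusaka,Bachmann}, we compare the size of a nonzero determinant with its divisibility by many primes. The divisibility comes from the classical fact that Mirimanoff's polynomial is a truncated logarithm modulo $p$; Heath-Brown combined that polynomial with Stepanov's method in \cite{HB}. The Wronskian argument is modeled on multiplicity estimates for linear differential equations \cite{BB}.

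\begin{proof}
Put
\[
m=\lfloor x/T^4\rfloor,\qquad D=T^{4n+2}.
\]
If $C$ is large, then $T$ is large and $m\geq\sqrt x\geq\max\{y,T^{C/2}\}$. In particular, we may assume that $m$ exceeds any power of $T$ whose exponent is specified in terms of $n$.

\medskip\noindent\textbf{Step 1}: \emph{Coordinates.}
By Noether normalization, there are linear coordinates $u_1,\ldots,u_s,v_1,\ldots,v_{n-s}$ on $\CC^n$ such that $u\colon V\to\CC^s$ is finite, of degree at most $T$, and
\begin{equation}\label{eq:growth}
|z|\ll_V 1+|u(z)|\qquad(z\in V).
\end{equation}
We use \eqref{eq:growth} only to bound degrees, so its constant is immaterial. Let $Q_j(u,v_j)$ be the minimal polynomial of $v_j|_V$ over $\CC(u)$. It lies in $\CC[u,v_j]$ and is monic in $v_j$, of some degree $e_j\leq T$. By \eqref{eq:growth}, its total degree is also $e_j$.

The polynomial $J=\prod_j\partial Q_j/\partial v_j$ has degree at most $nT$ and is not identically zero on $V$. Let
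\[
S_1=\{a\in S : J(a)\neq0\}.
\]
If $S_1$ is empty, then $J$ is the required polynomial, so assume otherwise. Then none of the original coordinates $z_1,\ldots,z_n$ vanishes identically on $V$. At each $a\in S_1$, the functions $u-u(a)$ and $Q=(Q_1,\ldots,Q_{n-s})$ are local analytic coordinates on $\CC^n$, in which $V$ is given by $Q=0$.

The \emph{jet} of a germ at $a$ will mean its Taylor coefficients of order less than $m$. Let $H$ be the rank of the map that sends a polynomial in $z$ of degree at most $2Dx$ to its jets at all points of $S_1$. Repeated division by the $Q_j$ writes such a polynomial as a linear combination of products $u^\beta v^\gamma Q^\alpha$ with $|\beta|\leq2Dx$ and $\gamma_j<e_j$. The products with $|\alpha|\geq m$ have zero jets on $S_1$. Since $x\leq2T^4m$, it follows that
\begin{equation}\label{eq:H}
H\ll (Dx)^s(Tm)^{n-s}\ll T^{4n}D^sm^n .
\end{equation}
In the monomial bases in $z$ and $z-a$, this map has an integer matrix. Its rank modulo any prime is therefore at most $H$.

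\medskip\noindent\textbf{Step 2}: \emph{A determinant.}
For $a\in S_1$, consider the germ at $a$
\[
f_a(z)=\sum_{i=1}^n a_i\log\frac{z_i}{a_i}
=\sum_{i=1}^n\sum_{k\geq1}\frac{(-1)^{k-1}}{k}\,a_i^{1-k}(z_i-a_i)^k .
\]
Form a matrix $M$ as follows. Its rows are indexed by the pairs $(a,\sigma)$ with $a\in S_1$ and $|\sigma|<m$. Its columns are indexed by the triples $(\beta,\gamma,l)$ with $|\beta|\leq2Tm$ and $|\gamma|+l\leq D$. Here $\sigma,\beta,\gamma\in\Z_{\geq0}^n$ and $l\geq0$. The corresponding entry is the coefficient of $(z-a)^\sigma$ in
\[
z^\beta a^\gamma f_a(z)^l .
\]
Let $N$ be the rank of $M$.

If $k_1\geq\cdots\geq k_l\geq1$ have sum less than $m$, then $k_j\leq m/j$. Hence, for $l\leq D$, the product $k_1\cdots k_l$ divides
\[
\Lambda=\prod_{j=1}^{D}\operatorname{lcm}(1,2,\ldots,\lfloor m/j\rfloor),
\]
and Chebyshev's estimate gives $\log\Lambda\ll m\log D$. Multiplying each row $(a,\sigma)$ by $\Lambda(a_1\cdots a_n)^m$ thus produces an integer matrix. Let $\Delta$ be a nonzero $N\times N$ minor of it.

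On the polydisc $|z_i-a_i|\leq1/2$ we have $|z_i|\leq2y$ and $|f_a|\leq n$. By Cauchy's inequality, the entries of $M$ are at most $2^m(2y)^{2Tm}(ny)^D$ in absolute value. Since $\log y\leq T$ and $D\leq m$, the entries of the integer matrix are at most $\exp(O(T^2m))$. Counting columns shows that $\log N\ll m$. Therefore
\begin{equation}\label{eq:upper}
\log|\Delta|\ll NT^2m\leq Nx/T^2 .
\end{equation}

\medskip\noindent\textbf{Step 3}: \emph{Divisibility.}
Let $m<p\leq x$. Then $p$ is odd and does not divide the row multipliers. The polynomial
\[
F_p(z)=\frac{z_1^p+\cdots+z_n^p-(z_1+\cdots+z_n-c)^p-c}{p}
\]
has integer coefficients and degree at most $p$. Let $S(p)$ be the set of $a\in S_1$ such that $p$ is Wieferich to every coordinate of $a$.

Let $a\in S(p)$. Since $\sum_i a_i=c$, the term $(z_1+\cdots+z_n-c)^p$ vanishes to order $p>m$ at $a$, and
\[
F_p(a)=\sum_i\frac{a_i^p-a_i}{p}\equiv0\pmod p .
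\]
Moreover, for $1\leq k<p$,
\[
\frac1p\binom pk a_i^{p-k}\equiv\frac{(-1)^{k-1}}{k}\,a_i^{1-k}\pmod p .
\]
Thus $F_p$ and $f_a$ have the same jet at $a$ modulo $p$. So do $z_i^p$ and the constant $a_i$. In the rows with $a\in S(p)$, the column $(\beta,\gamma,l)$ of $M$ is consequently congruent to the vector of jets of
\[
z^{\beta+p\gamma}F_p(z)^l .
\]
This integer polynomial does not depend on $a$, and its degree is at most $2Tm+pD\leq2Dx$. By Step~1, these rows have rank at most $H$ modulo $p$. If $N_p$ of the rows of $\Delta$ have $a\in S(p)$, it follows that
\[
\nu_p(\Delta)\geq N_p-H .
\]

Every point of $S_1$ is $T$-bad, and $\pi(m)\ll\pi(x)/T^4$. Hence
\[
\sum_{m<p\leq x}N_p\geq \frac{N\pi(x)}{2T}.
\]
If $N\geq4TH$, then, because $m\geq\sqrt x$,
\[
\log|\Delta|\geq\frac{\log x}{2}\sum_{m<p\leq x}\nu_p(\Delta)
\geq\frac{\log x}{2}\cdot\frac{N\pi(x)}{4T}\gg\frac{Nx}{T}.
\]
This contradicts \eqref{eq:upper} for large $T$. Thus $N<4TH$, and \eqref{eq:H} gives
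\begin{equation}\label{eq:rank}
N\ll m^nD^{s+1}/T .
\end{equation}

\medskip\noindent\textbf{Step 4}: \emph{An auxiliary polynomial.}
Let $w=(w_1,\ldots,w_s)$ and $Y$ be new variables. Consider families of polynomials $P_\alpha\in\CC[u,w,Y]$, indexed by $\alpha\in\Z_{\geq0}^{n-s}$ with $|\alpha|\leq m/2$, each of degree at most $m$ in $u$ and at most $D$ in $(w,Y)$. These families form a space of dimension $\gg m^nD^{s+1}$. The jets of
\begin{equation}\label{eq:aux}
\sum_\alpha Q(z)^\alpha P_\alpha\big(u(z),u(a),f_a(z)\big)\qquad(a\in S_1)
\end{equation}
form a vector in the complex column space of $M$. By \eqref{eq:rank}, this vector is zero for some nonzero family.

Choose $\alpha$ with $P_\alpha\neq0$ and $|\alpha|$ minimal, and write $P=P_\alpha$. Expand \eqref{eq:aux} in the local coordinates $(u-u(a),Q)$. By minimality, the coefficient of $Q^\alpha$ is
\[
\Phi_a=P\big(u,u(a),f_a\big)\big|_V .
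\]
Hence, for every $a\in S_1$, the germ $\Phi_a$ on $V$ vanishes at $a$ to order at least $m-|\alpha|\geq m/2$.

\medskip\noindent\textbf{Step 5}: \emph{Nonvanishing.}
Let $\omega_i$ be the restriction of $dz_i/z_i$ to $V$. These forms span the cotangent space of $V$ at each point of $S_1$. Therefore
\[
\mathcal L=\Big\{b\in\CC^n : \sum_i b_i\omega_i=0\Big\}
\]
has dimension at most $n-s$. Since $n-s<s$, there is a linear form $\lambda$ that vanishes on $\mathcal L$ but not identically on $V$. Let $P^*(w)$ be a nonzero coefficient of $P$, regarded as a polynomial in $(u,Y)$, and put
\[
S_2=\{a\in S_1 : \lambda(a)P^*(u(a))\neq0\}.
\]

Renumber the $z_i$ so that $\omega_1,\ldots,\omega_k$ is a basis of the $\CC$-span of all the $\omega_i$. Extend the derivations $\partial_j=\partial/\partial u_j$ of $\CC(V)$ to the polynomial ring
\[
\mathcal B=\CC(V)[X_1,\ldots,X_k]
\]
by setting $\partial_jX_i=(\partial_jz_i)/z_i$. For $a\in S_1$, Lemma~\ref{L:Facts}(b) shows that the germs $\log(z_i/a_i)|_V$, $1\leq i\leq k$, are algebraically independent over $\CC(V)$. Thus $X_i\mapsto\log(z_i/a_i)$ embeds $\mathcal B$, with its derivations, in the field of meromorphic germs on $V$ at $a$.

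Under this embedding, $f_a|_V$ is the image of the linear form $\sum_{i\leq k}b_iX_i$ determined by $\sum_{i\leq n}a_i\omega_i=\sum_{i\leq k}b_i\omega_i$. We may therefore identify $\Phi_a$ with
\[
P\Big(u,u(a),\sum_{i\leq k} b_iX_i\Big)\in\mathcal B .
\]
If $a\in S_2$, then $a\notin\mathcal L$, so the linear form is nonzero. Also, $P(u,u(a),Y)$ is a nonzero polynomial in $(u,Y)$. Hence $\Phi_a\neq0$ for $a\in S_2$.

\medskip\noindent\textbf{Step 6}: \emph{A Wronskian.}
Let $U\subseteq\mathcal B$ be the $\CC$-span of the products $g(u)X^\gamma$, in which $|\gamma|\leq D$ and $g(u)$ is a coefficient of $P$, regarded as a polynomial in $(w,Y)$. Then $U$ contains every $\Phi_a$, and its dimension $r$ satisfies
\[
1\leq r\leq(D+1)^{2n+1}.
\]
Let $g_1,\ldots,g_r$ be a basis of $U$. Lemma~\ref{L:Facts}(c), applied at a point of $S_1$, provides multi-indices with $|\sigma_i|<r$ and
\[
\Omega=\det(\partial^{\sigma_i}g_j)\neq0 .
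\]
Each translation $X\mapsto X+b$ with $b\in\CC^k$ is an automorphism of $\mathcal B$ that commutes with the $\partial_j$. It preserves $U$ and acts unipotently on it, so it fixes $\Omega$. It follows that $\Omega$ does not involve $X$; that is, $\Omega\in\CC(V)$.

We next bound the degree of $\Omega$. Put $h=Jz_1\cdots z_n$. Since
\[
\partial_jv_i=-\frac{\partial Q_i/\partial u_j}{\partial Q_i/\partial v_i},
\]
the derivation $h\partial_j$ sends each $z_i$ and each $X_i$ to a polynomial in $z$ of degree $O(T)$. By induction, $h^{2|\sigma|}\partial^\sigma g_j$ is represented by a polynomial in $(z,X)$ of degree at most $m+O(T|\sigma|)$ in $z$. Expanding the determinant and setting $X=0$, we see that $h^{2r^2}\Omega$ is the restriction to $V$ of some $G\in\CC[z]$ with
\[
\deg G\leq rm+O(Tr^2)\leq2rm .
\]

Let $a\in S_2$. A change of basis of $U$ multiplies $\Omega$ by a nonzero constant, so we may compute its order at $a$ with $g_1=\Phi_a$. All elements of $U$ are holomorphic at $a$. By Step~4, the nonzero function $G|_V$ therefore vanishes at $a$ to order at least $m/2-r\geq m/4$.

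\medskip\noindent\textbf{Step 7}: \emph{Removing the multiplicities.}
Let $G_1\in\CC[u]$ be the norm of $G|_V$ from $\CC(V)$ to $\CC(u)$. It is nonzero, and its value at a general point is the product of the values of $G$ on the fiber of $V$ over that point. By \eqref{eq:growth}, $\deg G_1\leq2Trm$. Near $u(a)$, for $a\in S_2$, one factor in this product vanishes to order at least $m/4$ and the others are bounded. Thus $G_1$ vanishes to order at least $m/4$ at every point of $u(S_2)$.

Lemma~\ref{L:Facts}(d) provides a nonzero $G_2\in\CC[u]$ of degree at most $8sTr$ that vanishes on $u(S_2)$; take $G_2=1$ if $S_2$ is empty. The product
\[
J(z)\,\lambda(z)\,P^*(u(z))\,G_2(u(z))
\]
vanishes on $S$. It is not identically zero on the irreducible variety $V$, since none of its factors is. Its degree is at most $nT+1+D+8nTr\leq T^C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Wief}]
Choose an integer $n\geq\max\{2,6/\varepsilon\}$ and let $C=C(n)$. We may assume that $y$ is large in terms of $n$. Put
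\[
\theta=\frac{1}{2(C+1)^n},\qquad \eta=\frac{\theta}{2n},\qquad
T_0=\lceil y^\theta\rceil,\qquad T_{j+1}=T_j^{C+1}.
\]
Then $T_0\geq\max\{C,\log y\}$ and $T_n\leq y$.

The $T_0$-bad points with a given coordinate sum lie on a hyperplane. Suppose that, for some $j<n$, they are covered by irreducible varieties of total degree at most $T_j$. Apply Lemma~\ref{L:Descent} with $T=T_j$ to each of these varieties whose dimension exceeds $n/2$, and replace it by the components of its intersection with the resulting hypersurface. By Lemma~\ref{L:Facts}(a), the new cover has total degree at most $T_{j+1}$. After at most $n$ rounds, we have a cover by varieties of dimension at most $n/2$ and total degree at most $y$.

Let $E$ be the set of integers $a\in[1,y]$ with $W(a;x)>y^{-\eta}\pi(x)$, and suppose that it is nonempty. There are at most $ny$ possible coordinate sums. By Lemma~\ref{L:Facts}(a), the number of $T_0$-bad points in $E^n$ is at most
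\begin{equation}\label{eq:few}
ny^2|E|^{n/2}.
\end{equation}

On the other hand, let $w_p$ be the number of bases in $E$ to which $p$ is Wieferich. H\"older's inequality gives
\[
\sum_{p\leq x}w_p^n\geq\pi(x)\big(y^{-\eta}|E|\big)^n=y^{-\theta/2}|E|^n\pi(x).
\]
The left side counts each $a\in E^n$ once for every $p\leq x$ that is Wieferich to all of its coordinates. Each point is counted at most $\pi(x)$ times, and a point that is not $T_0$-bad is counted at most $y^{-\theta}\pi(x)$ times. Hence $E^n$ contains at least $(y^{-\theta/2}-y^{-\theta})|E|^n\geq|E|^n/y$ points that are $T_0$-bad. Comparison with \eqref{eq:few} yields $|E|\leq(ny^3)^{2/n}\ll y^\varepsilon$.
\end{proof}

\section{Proof of Theorems \ref{T:Main} and \ref{T:Single}}\label{S:Proof}

Theorem~\ref{T:Main} is symmetric, so throughout we may assume that $y\leq x$ and that $x$ is large. We consider only pairs of distinct odd primes; the other pairs are absorbed by the error terms. Put $Z=x^{1/24}$ and
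\[
\E(q)=\sum_{p\leq x}\Big|\mathbf 1_{q\prec p}-\sum_{\substack{d\mid i_p(q)\\ d\leq Z}}\mu(d)\Big| .
\]

\noindent\textbf{Step 1}: \emph{The main term for one $q$.}
Let $q\leq y$. Since $\mathbf 1_{p\prec q}=\sum_{e\mid i_q(p)}\mu(e)$, Lemmas~\ref{L:Split} and~\ref{L:Degree} give
\begin{multline*}
\#\{p\leq x : q\prec p,\ p\prec q\}
=\pi(x)\sum_{d\leq Z}\sum_{e\mid q-1}\frac{\mu(d)\mu(e)}{[K_{q,d}L_{q,e}:\Q]}\\
+O\big(\E(q)+\tau(q-1)Zx^{7/8}\log x\big).
\end{multline*}
Extend the sum to all $d$, and use the degree formula of Lemma~\ref{L:Degree} even when $q\mid d$. This changes the double sum by $O(\tau(q-1)(Z^{-1}+q^{-2}))$. Since
\[
\sum_{2\mid d}\frac{\mu(d)}{d\phi(d)}=-\Ar
\qquad\text{and}\qquad
\sum_{\substack{e\mid q-1\\ 2\mid e}}\frac{\mu(e)}{e}=-\frac{\phi(q-1)}{q-1},
\]
the resulting double sum is $\delta(q)$. Keeping only $e=1$, or only $d=1$, treats the two conditions separately. As $q\leq x$, we obtain
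\begin{equation}\label{eq:three}
\begin{aligned}
\#\{p\leq x : q\prec p,\ p\prec q\}&=\delta(q)\pi(x)+O(\E^*(q)),\\
\#\{p\leq x : q\prec p\}&=\Ar\,\pi(x)+O(\E^*(q)),\\
\#\{p\leq x : p\prec q\}&=\frac{\phi(q-1)}{q-1}\pi(x)+O(\E^*(q)),
\end{aligned}
\end{equation}
in which
\[
\E^*(q)=\E(q)+W(q;x)+q^{-1/30}\pi(x).
\]
Replacing $q\prec p$ by $q\prec p^2$ affects at most $W(q;x)$ primes $p$. Replacing $p\prec q$ by $p\prec q^2$ affects at most
\[
\pi_{L_{q,q}}(x)\ll\pi(x)/q+x^{7/8}\log x
\]
of them. Thus \eqref{eq:three} remains valid after either or both replacements.

\medskip\noindent\textbf{Step 2}: \emph{Wide boxes.}
Suppose that $y>(\log x)^{100}$. The term of $\E(q)$ indexed by $p$ is at most the number of divisors $d>Z$ of $i_p(q)$. Summing over $q$ first and using Lemma~\ref{L:Split}, we get
\begin{align*}
\sum_{q\leq y}\E(q)
&\leq\sum_{p\leq x}\sum_{\substack{d\mid p-1\\ d>Z}}\pi_{L_{p,d}}(y)
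\ll x\log x\Big(\frac{\pi(y)}{Z}+y^{7/8}\log x\Big),\\
\sum_{q\leq y}W(q;x)
&\leq\pi(y)+\sum_{2<p\leq x}\pi_{L_{p,p}}(y)
\ll\pi(y)\log x+xy^{7/8}.
\end{align*}
Here $Z\geq y^{1/24}$ and $\log x<y^{1/100}$. Therefore
\begin{equation}\label{eq:wide}
\sum_{q\leq y}\E^*(q)\ll y^{-1/50}\pi(x)\pi(y).
\end{equation}

\medskip\noindent\textbf{Step 3}: \emph{Thin boxes.}
Suppose that $y\leq(\log x)^{100}$. We claim that
\begin{equation}\label{eq:thin}
\sum_{q\leq y}\E(q)^2\ll\pi(x)^2 .
\end{equation}
Let $\mathcal P_q$ be the set of $p\leq x$ for which $i_p(q)$ has a squarefree divisor greater than $Z$. Only these primes contribute to $\E(q)$. Each contributes at most the number $t(p)$ of squarefree divisors $d\leq Z$ of $i_p(q)$. Expanding the square and grouping pairs of divisors by their least common multiple $k\leq Z^2$, we find from Lemmas~\ref{L:Split} and~\ref{L:Degree} that
\[
\sum_{p\leq x}t(p)^2\ll\pi(x)\sum_{k\geq1}\frac{\tau(k)^2}{k\phi(k)}+Z^2x^{7/8}\log x\ll\pi(x).
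\]
By the Cauchy--Schwarz inequality, $\E(q)^2\ll\pi(x)|\mathcal P_q|$. It remains to prove that $\sum_{q\leq y}|\mathcal P_q|\ll\pi(x)$.

If $p\in\mathcal P_q$, then $i_p(q)$ has a squarefree divisor in $(Z,Z^2]$ or a prime divisor $\ell>Z$. By the same two lemmas, the first alternative accounts for
\[
\ll y\big(\pi(x)/Z+Z^2x^{7/8}\log x\big)\ll\pi(x)
\]
pairs $(p,q)$.

For the second alternative, we use the pigeonhole argument of \cite{GM}. Call $p\leq x$ \emph{exceptional} if one prime $\ell>Z$ divides $i_p(q_j)$ for $24$ distinct primes $q_1,\ldots,q_{24}\leq y$. These primes then lie in a subgroup of $(\Z/p\Z)^\times$ of order less than $B=x^{23/24}$. Two of the products $\prod q_j^{e_j}$ with $0\leq e_j\leq B^{1/24}$ must be congruent modulo $p$. Hence $p$ divides the numerator of $\prod q_j^{e_j}-1$ for some nonzero integer vector with $|e_j|\leq B^{1/24}$.

There are $O(y^{24}B)$ such numerators. Each is nonzero and has $O(B^{1/24}\log y)$ prime factors. The exceptional primes therefore belong to
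\[
\ll y^{25}x^{575/576}\log y\ll\pi(x)
\]
pairs $(p,q)$. If $p$ is not exceptional, then the second alternative holds for fewer than $24^2$ primes $q\leq y$, since $p-1$ has fewer than $24$ prime factors greater than $Z$. This proves \eqref{eq:thin}.

\medskip\noindent\textbf{Step 4}: \emph{Deduction of Theorem~\ref{T:Single}.}
Let $y\leq(\log x)^{100}$, so that $x\geq y^2$. Discard the primes $q\leq y^\varepsilon$, the primes with $\E(q)>y^{-\varepsilon/2}\pi(x)$, and the exceptions in Theorem~\ref{T:Wief}. By \eqref{eq:thin}, we have discarded $O_\varepsilon(y^\varepsilon)$ primes. The remaining $q\leq y$ satisfy
\begin{equation}\label{eq:most}
\E^*(q)\ll y^{-\eta}\pi(x)
\end{equation}
for some $\eta=\eta(\varepsilon)>0$. Part (a) now follows from \eqref{eq:three}.

For (b), fix $y$, large in terms of $\varepsilon$, and let $x\to\infty$ through the integers. There are finitely many possible exceptional sets, so one of them occurs for infinitely many $x$. Since $\delta(q)\gg1/\log\log y$, every $q\leq y$ outside this set satisfies
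\[
\#\{p\leq x : q\prec p^2,\ p\prec q^2\}\geq\tfrac12\delta(q)\pi(x)
\]
for these $x$. This proves (b).

\medskip\noindent\textbf{Step 5}: \emph{Deduction of Theorem~\ref{T:Main}.}
We have
\[
\sum_{q\leq y}\E^*(q)\ll y^{-\eta}\pi(x)\pi(y)
\]
with an absolute $\eta>0$. For wide boxes this is \eqref{eq:wide}. For thin boxes it follows from \eqref{eq:most} with $\varepsilon=1/2$, because \eqref{eq:thin} gives $\E^*(q)\ll\pi(x)$ for the discarded primes.

It remains to sum the main terms in \eqref{eq:three}. Lemma~\ref{L:Split} for cyclotomic fields gives
\[
\sum_{q\leq y}\frac{\phi(q-1)}{q-1}
=\sum_{e\leq y}\frac{\mu(e)}{e}\,\#\{q\leq y : e\mid q-1\}
=\Ar\,\pi(y)+O\big(y^{7/8}(\log y)^2\big).
\]
Restricting to $q\equiv1\pmod4$ halves the main term, since $\phi(\operatorname{lcm}(4,e))=2\phi(e)$ for squarefree $e$. Hence
\[
\sum_{q\leq y}\delta(q)=\tfrac32\Ar^2\pi(y)+O\big(y^{7/8}(\log y)^2\big).
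\]
Up to an error $O(y^{-\eta})$, with $\eta$ decreased if necessary, each of the two conditions therefore holds for a proportion $\Ar$ of the pairs, and both hold for a proportion $\frac32\Ar^2$. This is true for every choice of the moduli. The table follows by inclusion--exclusion. \qed

\section{Square boxes}\label{S:Square}

We now prove, without Lemma~\ref{L:Liu} or Theorem~\ref{T:Wief}, that for $x=y$ the counts in Theorem~\ref{T:Main} are $(\delta+o(1))\pi(x)^2$. Thus the asymptotic form of \cite[Thm.~6.3]{GHL} and the solution of \cite[Prob.~6.6]{GHL} depend only on classical results.

\medskip\noindent\textbf{Step 1}: \emph{Character sums.}
For a fixed number field $F$ and $X,Q\geq2$, the large sieve \cite{Huxley}, \cite[Thm.~1.1]{Duke} gives
\[
\sum_{\chi}\Big|\sum_{\mathrm N\mathfrak n\leq X}b(\mathfrak n)\chi(\mathfrak n)\Big|^2
\ll_F(X+Q^2)(\log XQ)^{O_F(1)}\sum_{\mathrm N\mathfrak n\leq X}|b(\mathfrak n)|^2,
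\]
in which $\chi$ runs over the primitive ray class characters whose conductor has norm at most $Q$. Fix an integer $k\geq1$ and take $Q=x^k$ and $X=x^{2k}$. Apply the inequality to the $2k$th power of $\sum_{\mathrm N\mathfrak p\leq x}\chi(\mathfrak p)$, whose coefficients are at most $(2k)!$. We find that all but $(\log x)^{O_{F,k}(1)}$ of these characters satisfy
\begin{equation}\label{eq:char}
\Big|\sum_{\mathrm N\mathfrak p\leq x}\chi(\mathfrak p)\Big|\leq\frac{x}{(\log x)^3}.
\end{equation}

\medskip\noindent\textbf{Step 2}: \emph{Large primes $\ell$.}
Take $F=\Q$ and $k=2$. For all but $(\log x)^{O(1)}$ primes $p\leq x$, every nonprincipal character modulo $p^2$ satisfies \eqref{eq:char}. For such $p$, and each of the $O(\log x)$ primes $\ell\mid p(p-1)$, the number of $q\leq x$ that are $\ell$th powers modulo $p^2$ is $\pi(x)/\ell+O(x/(\log x)^3)$.

Fix $z\geq2$. The Brun--Titchmarsh inequality for $\ell\leq\sqrt x$ and the trivial bound for larger $\ell$ give
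\[
\sum_{p\leq x}\ \sum_{\substack{\ell\mid p(p-1)\\ \ell>z}}\frac1\ell\ll\frac{\pi(x)}{z}+\sqrt x .
\]
Hence, apart from $(O(1/z)+o(1))\pi(x)^2$ pairs, each of $q\prec p$ and $q\prec p^2$ holds exactly when $i_p(q)$ has no prime factor $\ell\leq z$. The same is true with $p$ and $q$ interchanged.

\medskip\noindent\textbf{Step 3}: \emph{Small primes $\ell$.}
Fix squarefree $d$ and $e$, and let $F=\Q(\zeta_d)$. For odd $q\leq x$ with $e\mid q-1$ and $q\nmid d$, the field $K=K_{q,d}L_{q,e}$ is abelian over $F$, has bounded degree, and is unramified at the primes not dividing $dq$. By Lemma~\ref{L:Degree} and the conductor--discriminant formula, the conductors of the characters of $K/F$ have norm at most $x^{O_{d,e}(1)}$.

A character of $K/F$ that ramifies above $q$ determines $q$. Thus all such characters satisfy \eqref{eq:char}, except for $(\log x)^{O_{d,e}(1)}$ values of $q$. The other characters have bounded order and ramify only above $d$, so they belong to a finite set independent of $q$. The prime ideal theorem for ray classes applies to them. By orthogonality,
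\[
\pi_K(x)=\Big(\frac{1}{[K:\Q]}+o(1)\Big)\pi(x),
\]
uniformly for the remaining $q$. Sum over $q$ with Lemma~\ref{L:Degree} and the prime number theorem for arithmetic progressions. The proportion of pairs $p,q\leq x$ with $d\mid i_p(q)$ and $e\mid i_q(p)$ tends to
\[
\frac{1}{d\phi(d)\,e\phi(e)}\times
\begin{cases}3/2&\text{if $d$ and $e$ are both even},\\ 1&\text{otherwise}.\end{cases}
\]

Multiply by $\mu(d)\mu(e)$ and sum over the divisors $d,e$ of $\prod_{\ell\leq z}\ell$. The result is $\frac32\Ar_z^2$, in which $\Ar_z=\prod_{\ell\leq z}(1-1/(\ell(\ell-1)))$. Keeping only $e=1$, or only $d=1$, gives $\Ar_z$. Let $z\to\infty$ and use Step~2. Each of the two conditions then holds for a limiting proportion $\Ar$ of the pairs, and both hold for a limiting proportion $\frac32\Ar^2$, as required. \qed

\end{document}
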